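\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.41cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\def\bbK{\mathbb{K}}
\def\bbL{\mathbb{L}}
\def\id{\mathrm{id}}
\def\im{\operatorname{im}}
\def\pr{\mathrm{pr}}
\def\CC{\mathbf{C}}
\def\MM{\mathbf{M}}
\def\Alg{\mathbf{Alg}}
\def\Ch{\mathbf{Ch}}
\def\FT{\mathbf{FT}}
\def\QFT{\mathbf{QFT}}
\def\LFT{\mathbf{LFT}}
\def\AAA{\mathfrak{A}}
\def\BBB{\mathfrak{B}}
\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}
\def\oone{\mathbf{1}}
\def\Qlin{\mathfrak{Q}_{\mathsf{lin}}}
\def\Ulin{\mathfrak{U}_{\mathsf{lin}}}
\newcommand\und[1]{\underline{#1}}
\newcommand\ovr[1]{\overline{#1}}
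\def\sk{\vspace{2mm}}

\title{Field theory operads and linear quantization:\\ a short proof via braids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Bruinsma and Schenkel described algebraic field theories as algebras
over colored operads and proved that the quantization of chain complex valued
linear field theories preserves weak equivalences. We give a short
self-contained proof of the quantization theorem which does not use the
Poincar\'e--Birkhoff--Witt theorem. The enveloping algebra of a unital Lie
algebra is a sequential colimit of braid coinvariants of tensor powers, and a
power of the quantum symmetrizer makes these coinvariants natural retracts of
the tensor powers. We also give a condensed proof of the operadic description.
\end{abstract}

\paragraph*{Keywords:} algebraic quantum field theory, colored operads,
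enveloping algebras, Yang--Baxter equation, gauge theory

\paragraph*{MSC 2020:} 81T05, 18M60, 17B35, 16T25

\tableofcontents


\section{Introduction and summary}
An algebraic field theory assigns algebras of observables to spacetimes,
functorially and subject to a causality axiom \cite{HK,BFV}. For a quantum theory
these algebras are associative. For a linear classical theory they may be taken
to be Lie algebras with a distinguished central element $e$, and quantization
consists of passing to the enveloping algebra and setting $e=1$. In gauge theory
all of these objects are chain complexes, which matter only up to
quasi-isomorphism, so one needs to know that quantization respects
quasi-isomorphisms. Extending \cite{BSW}, Bruinsma and Schenkel proved two results
that put this picture on a firm basis: (1)~Field theories of a given type are
the algebras over an explicit colored operad \cite[Theorem 3.12]{BS}.
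(2)~In characteristic zero, the linear quantization functor preserves all weak
equivalences and is therefore its own derived functor
\cite[Proposition 6.5 and Lemma A.1]{BS}. The second result has since been
applied to linear Yang--Mills theory \cite{BBS}.
\sk

In this note we prove both results in their original generality. The first is
formal, and the difficulty lies in the second, for which we give a new argument.
The proof in \cite{BS} filters the enveloping algebra of $V$, identifies the
successive quotients with the symmetric powers of $V/\bbK e$, and runs an
induction with long exact sequences and the five lemma. The identification of the
quotients, which is stated there without proof, is a differential graded and
unital form of the Poincar\'e--Birkhoff--Witt (PBW) theorem. The familiar proofs
for Lie algebras without unit also start from PBW, see
\cite[Appendix B]{Quillen} and \cite{CPRW}. We shall instead show that the
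enveloping algebra is a sequential colimit of natural retracts of the tensor
powers $V^{\otimes n}$, after which the K\"unneth theorem gives the claim. This
takes two identities for one operator $R$ on $V\otimes V$ and a count of tensor
factors equal to $e$. We need no PBW theorem, no passage to $V/\bbK e$ and no exact
sequences. The argument also covers a degenerate case that the original proof
misses (see Remark \ref{rem:degenerate}).
\sk

Several of our ingredients are known. The operator
$R(x\otimes y)=y\otimes x+e\otimes[x,y]$ and its Yang--Baxter equation appear in
\cite{Majid,BaezCrans,Lebed}, and the quotient of the tensor algebra by the image
of $1-R$ is a form of Majid's braided enveloping algebra. The quantum
symmetrizer goes back to Woronowicz \cite{Woronowicz}. The closest earlier
argument is the proof of PBW by Witt and Lazard \cite{Witt,Lazard}, see also
\cite[Appendix A]{Lakos} and \cite{Eastwood}, in which the Jacobi identity
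likewise plays the part of the braid relation. In that proof a bracket shortens a
tensor, and the relations of the symmetric group have to be verified modulo
relations of lower length. Here $e$ fills the vacated slot, so the braid
relations hold exactly on $V^{\otimes n}$. What is new, to our knowledge, is that
the remaining failure of $R^2=1$ can be removed by raising the symmetrizer to a
power.
\sk

The note is organized as follows. Section \ref{sec:prelim} fixes conventions.
In Section \ref{sec:operad} we prove the operadic description (Theorem
\ref{theo:operad}). For this part we claim a condensation and not a new idea: we
use the same factorization of operations as \cite[Lemma 3.10]{BS}, and replace
the diagram chases by a single identity. Section \ref{sec:quant} expresses linear
quantization in terms of $R$. In Section \ref{sec:homotopy} we construct the
retractions and deduce the quantization theorem (Theorem \ref{theo:main}).
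Appendix \ref{app:words} proves the one standard fact about permutations that we use.


\section{\label{sec:prelim}Preliminaries}
Let $\MM$ be a bicomplete closed symmetric monoidal category with unit $I$ and
internal hom $[-,-]$. For colored operads and their algebras we follow
\cite{Yau}, writing $\gamma$ for the composition and $\oone$ for the unit.
\sk

We denote morphisms of $\MM$ by formulas in variables. A term in which each
variable occurs once stands for the morphism that permutes the tensor factors
into the order in which the variables appear and then applies the indicated
structure maps. Equations between terms are thus equations between morphisms,
and $\MM$ need not be concrete. For chain complexes, the convention leaves the
Koszul signs implicit.
\sk

An \emph{orthogonal category} $\ovr{\CC}=(\CC,\perp)$ is a small category with a
symmetric relation $\perp$ on morphisms with a common target, which is stable
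under pre- and post-composition. We fix such a $\ovr{\CC}$, with set of objects
$\CC_0$, as well as a single-colored operad $\cP$ in $\MM$ with two binary
operations $r_1,r_2:I\to\cP(2)$. Given a functor $\AAA:\CC\to\Alg_\cP$, we
abbreviate $\AAA(f)(a)$ to $fa$ and write $p_t(a_1,\dots,a_n)$ for the
$\cP$-action on $\AAA(t)$.

\begin{defi}
The category $\FT(\ovr{\CC},\cP^{(r_1,r_2)})$ of \emph{field theories} is the
full subcategory of ${\Alg_\cP}^{\CC}$ on the functors which satisfy
\begin{equation}\label{eqn:causal}
(r_1)_t(f_1a_1,f_2a_2)\,=\,(r_2)_t(f_1a_1,f_2a_2)
\end{equation}
for all $(f_1:c_1\to t)\perp(f_2:c_2\to t)$.
\end{defi}


\section{\label{sec:operad}Operadic description of field theories}
We first recall the operad of \cite[Definitions 3.9 and 3.11]{BS}.

\begin{defi}
The $\CC_0$-colored operad $\cP_\CC$ has as its object of operations from
$\und{c}=(c_1,\dots,c_n)$ to $t$ the coproduct of copies of $\cP(n)$ indexed by the
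tuples $\und{f}=(f_i:c_i\to t)_{i=1}^n$. We write $(\und{f};p)$ for the inclusion
of a summand. The units are $(\id_c;\oone)$, permutations act by
$(\und{f};p)\sigma=(\und{f}\sigma;p\sigma)$, and the composition is
\begin{equation}
\gamma\big((\und{f};p);(\und{g}_1;q_1),\dots,(\und{g}_n;q_n)\big)
\,=\,\big((f_i\,g_{ij})_{i,j}\,;\,\gamma(p;q_1,\dots,q_n)\big)\quad.
\end{equation}
The \emph{field theory operad} $\cO=\cP^{(r_1,r_2)}_{\ovr{\CC}}$ is the target of
the universal morphism $\pi:\cP_\CC\to\cO$ of $\CC_0$-colored operads that
identifies $(f_1,f_2;r_1)$ with $(f_1,f_2;r_2)$ for all $f_1\perp f_2$.
\end{defi}

\begin{theo}\label{theo:operad}
The formula
\begin{equation}\label{eqn:action}
(\und{f};p)(a_1,\dots,a_n)\,=\,p_t(f_1a_1,\dots,f_na_n)
\end{equation}
defines an isomorphism of categories
$\Alg_\cO\cong\FT(\ovr{\CC},\cP^{(r_1,r_2)})$.
\end{theo}
\begin{proof}
\emph{Objects:} An $\cO$-action on a family $(A_c)_{c\in\CC_0}$ is a morphism
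from $\cO$ to its endomorphism operad. This is the same as a $\cP_\CC$-action in
which $(f_1,f_2;r_1)$ and $(f_1,f_2;r_2)$ act equally for $f_1\perp f_2$, and
\eqref{eqn:action} turns that condition into \eqref{eqn:causal}. So we only have
to match $\cP_\CC$-actions with functors $\CC\to\Alg_\cP$.
\sk

Consider arbitrary morphisms $\cP(n)\otimes A_t^{\otimes n}\to A_t$, for all $n$
and $t$, and $A_c\to A_t$, for all $f:c\to t$, such that $\oone$ and the $\id_c$
act as identities. They can be recovered from the right-hand side of
\eqref{eqn:action} by putting $f_i=\id_t$ or $p=\oone$. Every $\cP_\CC$-action is
obtained from such data, because
$(\und{f};p)=\gamma\big((\id_t,\dots,\id_t;p);(f_1;\oone),\dots,(f_n;\oone)\big)$.
Now \eqref{eqn:action} is unital, it is equivariant if and only if each $p_t$ is,
and it is associative if and only if
\begin{equation}\label{eqn:assoc}
p_t\big(\dots,f_i\,(q_i)_{c_i}(\dots,g_{ij}a_{ij},\dots),\dots\big)
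\,=\,\gamma(p;q_1,\dots,q_n)_t\big(\dots,(f_i\,g_{ij})a_{ij},\dots\big)\quad.
\end{equation}
Three special cases of \eqref{eqn:assoc} are:
\begin{itemize}
\item[(i)] $f\,q_c(a_1,\dots,a_k)=q_t(fa_1,\dots,fa_k)$, for $p=\oone$ and all $g_{ij}$ identities;
\item[(ii)] $f(ga)=(f\,g)a$, for $p=q_1=\oone$;
\item[(iii)] associativity of the $\cP$-action on $A_t$, for all $f_i$ and $g_{ij}$ identities.
\end{itemize}
Conversely, applying (i), (ii) and (iii) in this order takes the left-hand side of
\eqref{eqn:assoc} to the right-hand side. These are precisely the axioms for a
functor $\CC\to\Alg_\cP$.
\sk

\emph{Morphisms:} By \eqref{eqn:action}, a family $\kappa=(\kappa_c:A_c\to B_c)$
between $\cO$-algebras commutes with $\cP_\CC$ if and only if it is a natural
transformation of functors to $\Alg_\cP$. Such a $\kappa$ also commutes with
$\cO$. Indeed, the operations commuting with $\kappa$, i.e.\ the equalizers of the
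two maps from the components of $\cO$ to $[\bigotimes_i A_{c_i},B_t]$, form a
suboperad $\cO'\subseteq\cO$ through which $\pi$ factors. The universal property of
$\pi$ gives a section of this inclusion, so $\cO'=\cO$.
\end{proof}


\section{\label{sec:quant}Linear quantization and braid coinvariants}
From now on $\MM=\Ch(\bbK)$ is the category of unbounded chain complexes over a
field $\bbK$ of characteristic zero.

\subsection{The quantization functor}
A \emph{unital Lie algebra} is a Lie algebra $V$ in $\Ch(\bbK)$ with a cycle $e$
of degree zero such that $[x,e]=0$ for all $x$. Morphisms preserve $e$, and we
allow $e$ to be a boundary or zero. The \emph{unital enveloping algebra}, denoted
by $\phi_!(V)$ in \cite{BS}, is the quotient
\begin{equation}\label{eqn:U}
U(V)\,:=\,T(V)\big/\big(xy-yx-[x,y]\,,\;e-1\big)
\end{equation}
of the tensor algebra. Here and below we omit the sign $\otimes$ between elements.
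\sk

The categories $\LFT(\ovr{\CC})$ of \emph{linear} and $\QFT(\ovr{\CC})$ of
\emph{quantum field theories} are obtained by letting $\cP$ be the operad of unital
Lie algebras, respectively of unital associative algebras, with $r_1$ the
bracket, respectively the commutator, and $r_2=0$. Regarding an associative algebra as a
unital Lie algebra under the commutator defines a functor
$\Ulin:\QFT(\ovr{\CC})\to\LFT(\ovr{\CC})$. The \emph{linear quantization functor}
$\Qlin$ is its left adjoint.

\begin{lem}\label{lem:pointwise}
The functor $\Qlin$ is given by $\Qlin(\BBB)=U\circ\BBB$.
\end{lem}
\begin{proof}
By \eqref{eqn:U}, $U$ is left adjoint to the commutator functor, and
post-composition gives an adjunction between the functor categories. It restricts
to field theories. Indeed, for $\BBB\in\LFT(\ovr{\CC})$ and $f_1\perp f_2$ with
target $t$, the images of $\BBB(f_1)$ and $\BBB(f_2)$ graded commute in
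$U(\BBB(t))$, and hence so do the subalgebras that they generate.
\end{proof}

\subsection{A Yang--Baxter operator}
Let $V$ be a unital Lie algebra. We define chain maps $\tau$, $\beta$ and $R$ from
$V\otimes V$ to itself by
\begin{equation}
\tau(xy)\,=\,yx\quad,\qquad\beta(xy)\,=\,e\,[x,y]\quad,\qquad R\,=\,\tau+\beta\quad.
\end{equation}
They are natural in $V$, and $\beta$ vanishes whenever one of the two factors is
$e$. A subscript $i$ indicates the action on the factors $i$ and $i+1$ of
$V^{\otimes n}$.

\begin{lem}\label{lem:R}
We have $R_iR_j=R_jR_i$ for $|i-j|>1$, as well as
\begin{align}
R_i\,R_{i+1}\,R_i\,&=\,R_{i+1}\,R_i\,R_{i+1}\quad,\label{eqn:braid}\\
(1+R_i)(1-R_i)\,&=\,(1-R_i)\,\beta_i\quad.\label{eqn:quadratic}
\end{align}
\end{lem}
\begin{proof}
The first claim is clear. For \eqref{eqn:braid} we expand
\begin{align*}
R_1R_2R_1(xyz)\,&=\,zyx+z\,e\,[x,y]+e\,y\,[x,z]+e\,[y,z]\,x+e\,e\,[[x,y],z]\quad,\\
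R_2R_1R_2(xyz)\,&=\,zyx+z\,e\,[x,y]+e\,y\,[x,z]+e\,[y,z]\,x
+e\,e\,\big([[x,z],y]+[x,[y,z]]\big)\quad,
\end{align*}
and these agree by the Jacobi identity. For \eqref{eqn:quadratic} we use
$\beta\tau=-\beta$ and $\beta^2=0$ to get
$1-R^2=\beta-\tau\beta=(1-R)\beta$.
\end{proof}

We denote the coinvariants of the operators $R_i$ by
\begin{equation}
U_n(V)\,:=\,V^{\otimes n}/J_n\quad,\qquad J_n\,:=\,\sum_{i=1}^{n-1}\im(1-R_i)\quad.
\end{equation}

\begin{lem}\label{lem:colimit}
As a chain complex, $U(V)$ is naturally the colimit of the sequence
$U_0(V)\to U_1(V)\to U_2(V)\to\cdots$ given by left multiplication by $e$.
\end{lem}
\begin{proof}
The sum $E:=\bigoplus_nU_n(V)$ is the quotient algebra of $T(V)$ by the relations
$xy-yx-e\,[x,y]$. Taking $y=e$ shows that $e$ is central in $E$. Comparing with
\eqref{eqn:U} gives $U(V)=E/(1-e)E$, which is the usual presentation of the
colimit as a cokernel.
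\end{proof}


\section{\label{sec:homotopy}Homotopy invariance of linear quantization}
\subsection{Splitting the coinvariants}
Let $s_i\in\Sigma_n$ be the transposition of $i$ and $i+1$. For a permutation $w$
with reduced (i.e.\ shortest) word $s_{i_1}\cdots s_{i_l}$, put
$R_w:=R_{i_1}\cdots R_{i_l}$. By the braid relations in Lemma \ref{lem:R}, this
does not depend on the reduced word (see Lemma \ref{lem:words}). The normalized
\emph{quantum symmetrizer} is the natural chain map
\begin{equation}
S\,:=\,\frac{1}{n!}\sum_{w\in\Sigma_n}R_w\;:\;V^{\otimes n}\longrightarrow V^{\otimes n}\quad.
\end{equation}
Fix $i$ and pair each $w$ satisfying $w(i)<w(i+1)$ with the longer permutation
$ws_i$. Since $R_{ws_i}=R_wR_i$, we obtain
\begin{equation}\label{eqn:factor}
S\,=\,X_i\,(1+R_i)\quad,
\end{equation}
where $X_i$ is a linear combination of products of the $R_j$.

\begin{propo}\label{prop:retract}
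The map $S^{n+1}$ vanishes on $J_n$ and induces a natural section of the
projection $\pr:V^{\otimes n}\to U_n(V)$.
\end{propo}
\begin{proof}
Let $F^k\subseteq V^{\otimes n}$ be spanned by the pure tensors with at least $k$
factors equal to $e$. The map $\beta_i$ kills a pure tensor with an $e$ in
position $i$ or $i+1$, and otherwise it creates an additional $e$. Hence
$\beta_iF^k\subseteq F^{k+1}$ and $R_iF^k\subseteq F^k$. The subspaces
\begin{equation}
N^k\,:=\,\sum_{i=1}^{n-1}(1-R_i)\,F^k\;\subseteq\;F^k
\end{equation}
satisfy $N^0=J_n$ and $N^{n+1}=0$. Each of them is stable under all $R_j$, because
$R_jv=v-(1-R_j)v$. From \eqref{eqn:factor} and \eqref{eqn:quadratic} we get
\begin{equation}
S\,(1-R_i)\,F^k\,=\,X_i\,(1-R_i)\,\beta_i\,F^k\,\subseteq\,X_i\,N^{k+1}\,\subseteq\,N^{k+1}\quad.
\end{equation}
Thus $SN^k\subseteq N^{k+1}$, so $S^{n+1}J_n=0$ and $S^{n+1}$ descends to a natural
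chain map $U_n(V)\to V^{\otimes n}$. This is a section because
$\pr\circ R_i=\pr$ for all $i$, and therefore $\pr\circ S=\pr$.
\end{proof}

\subsection{Preservation of weak equivalences}
A morphism of field theories is a \emph{weak equivalence} if all of its components
are quasi-isomorphisms. By Theorem \ref{theo:operad} and \cite{Hinich}, these are
the weak equivalences of a model structure whose fibrations are the componentwise
surjections. We need this structure only to give a meaning to the derived functor
$\bbL\Qlin:=\Qlin\,Q$, where $q:Q\to\id$ is any cofibrant replacement functor on
$\LFT(\ovr{\CC})$.

\begin{theo}\label{theo:main}
Let $\bbK$ be a field of characteristic zero and $\ovr{\CC}$ any orthogonal category.
\begin{itemize}
\item[a)] The functor $U$ sends quasi-isomorphisms of unital Lie algebras to
quasi-isomorphisms.
\item[b)] The functor $\Qlin:\LFT(\ovr{\CC})\to\QFT(\ovr{\CC})$ preserves weak
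equivalences, and $\Qlin\,q:\bbL\Qlin\to\Qlin$ is a natural weak equivalence.
\end{itemize}
\end{theo}
\begin{proof}
\emph{Item a):} Let $\rho:V\to V'$ be a quasi-isomorphism of unital Lie algebras.
Over a field, the K\"unneth theorem gives
$H_\bullet(V^{\otimes n})\cong H_\bullet(V)^{\otimes n}$ naturally, so
$\rho^{\otimes n}$ is a quasi-isomorphism. By Proposition \ref{prop:retract},
$U_n(\rho)$ is a retract of $\rho^{\otimes n}$ and hence a quasi-isomorphism too.
Homology commutes with sequential colimits, so the claim follows from Lemma
\ref{lem:colimit}.
\sk

\emph{Item b):} By Lemma \ref{lem:pointwise} and item a), $\Qlin$ preserves weak
equivalences. This applies in particular to the components of $q$.
\end{proof}

\begin{rem}\label{rem:degenerate}
The proof of \cite[Lemma A.1]{BS} uses that $\rho$ induces a quasi-isomorphism
$V/\bbK e\to V'/\bbK e'$. This can fail if $e'=0$. For example, take $V'=0$ and let
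$V$ be abelian with basis $x,e$ and $\mathrm{d}x=e$. Then $V$ is acyclic but
$V/\bbK e$ is not. The argument above makes no assumption on the units, so it shows
that the statement of that lemma is correct in this case as well.
\end{rem}

\begin{rem}
The hard half of the PBW theorem is a by-product of Proposition
\ref{prop:retract}. If $v\in V^{\otimes n}$ is a symmetric tensor, then
$\beta_iv=\beta_i\tau_iv=-\beta_iv$, so $R_iv=v$ for all $i$ and $Sv=v$. Hence
$J_n$ contains no non-zero symmetric tensor. For a Lie algebra $\mathfrak{g}$ and
$V=\mathfrak{g}\oplus\bbK e$, this says together with Lemma \ref{lem:colimit} that
the symmetrization map from $\mathrm{Sym}(\mathfrak{g})$ to the enveloping algebra
of $\mathfrak{g}$ is injective.
\end{rem}


\appendix

\section{\label{app:words}Reduced words}
The following is the symmetric group case of Matsumoto's theorem
\cite{Matsumoto}. We include the usual proof for completeness. The length
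$\ell(w)$ of a reduced word for $w$ is the number of inversions of $w$.

\begin{lem}\label{lem:words}
Let $R_1,\dots,R_{n-1}$ be operators that satisfy \eqref{eqn:braid} and
$R_iR_j=R_jR_i$ for $|i-j|>1$. Then all reduced words $s_{i_1}\cdots s_{i_l}$ for
a given $w\in\Sigma_n$ yield the same product $R_{i_1}\cdots R_{i_l}$.
\end{lem}
\begin{proof}
We use induction on $\ell(w)$, which settles the case of two reduced words with
the same last letter. Suppose that they end in $s_i$ and $s_j$ with $i\neq j$. Then
$w(i)>w(i+1)$ and $w(j)>w(j+1)$. Undoing these descents gives $w=um$ with
$\ell(w)=\ell(u)+\ell(m)$, where $m=s_is_j=s_js_i$ if $|i-j|>1$ and
$m=s_is_js_i=s_js_is_j$ if $|i-j|=1$. Appending the two words for $m$ to a reduced
word for $u$ gives reduced words for $w$ that end in $s_i$ and in $s_j$. They
yield the same product by hypothesis, and each has the same last letter as one of
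the given words.
\end{proof}


\end{document}
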